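\documentclass[oneside,fleqn,reqno,12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\av}[1]{\langle #1\rangle}
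\DeclareMathOperator{\Av}{Av}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Global dynamics and multiple limit cycles\\ of rimming flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the thin-film model of Benilov, Kopteva, and O'Brien for a rimming flow with weak gravity and weak hydrostatic pressure. Karabash, Lienstromberg, and Vel\'azquez proved that its steady state loses stability in a Hopf bifurcation. We show that every weak solution of finite entropy becomes uniformly positive and converges to the steady state or to one of finitely many limit cycles, and that a stable cycle exists in the whole region of instability. The required smallness of the parameters does not depend on the initial data. We also find the direction of the bifurcation for every value of the surface tension parameter $b$; to leading order, it changes at $b_*=\sqrt{37/86400}$. In the region of instability the cycle is unique if $b\ge 8$ or if $b$ is small. Uniqueness fails in general: for $b$ slightly above $b_*$, three cycles can coexist.
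\end{abstract}

\section{Introduction}

A viscous film on the inner wall of a rotating horizontal cylinder may settle to a steady profile or keep oscillating. Thin-film equations for such rimming flows, and for the related coating flows, have been studied by asymptotic and numerical methods, which predict slowly decaying waves \cite{HK03} and, in the presence of inertia or partial wetting, limit cycles \cite{GK14,LRTT16}. The equations are degenerate parabolic of fourth order. Their weak solutions are constructed by the method of Bernis and Friedman \cite{BF90}, see \cite{CPT10} for the rotating cylinder.

We consider the model of \cite{BKO05} in the scaling of \cite{KLV24},
\begin{equation}\label{e:PDE}
\pa_t h+\pa_\theta (h+J)=0,\qquad
J=h^3\Bigl(b\,(h'+h''')-\frac{\ep_1}{3}\cos\theta+\ep_2\sin(\theta)\,h'\Bigr).
\end{equation}
Here $h(t,\theta)\ge0$ is the film thickness, $\theta\in S^1=\mathbb R/2\pi\mathbb Z$, and primes denote spatial derivatives. The parameter $b>0$ measures surface tension. The small parameters $\ep_1,\ep_2\ge0$ measure gravity and hydrostatic pressure.

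Karabash, Lienstromberg, and Vel\'azquez \cite[Theorems 2.3--2.4]{KLV24} proved that a curve in the plane of $\ep=(\ep_1,\ep_2)$ separates the regions of stability and instability of the nearly constant steady state, and that a Hopf bifurcation takes place on this curve. Their theorem yields periodic solutions near the steady state for parameters near the curve. It does not say on which side of the curve these solutions lie, whether they are stable, or what happens in the rest of the unstable region. For $\ep_2=0$, Joussen, Lienstromberg, and Vel\'azquez \cite{JLV26} (see \cite{JLLV26} for three-dimensional flows) studied solutions that stay bounded away from zero, and described their slow motion along the family of travelling waves
\begin{equation}\label{e:TW}
1+a\cos(\theta-t-t_0),\qquad 0\le a<1,
\end{equation}
which solve \eqref{e:PDE} for $\ep=0$.

This paper replaces the local bifurcation theorem by a global one.
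\begin{itemize}
\item For every $b>0$ we determine the direction of the Hopf bifurcation and the stability of the bifurcating cycles (Theorem \ref{t:dir}). We also correct the slope of the bifurcation curve stated in \cite{KLV24}.
\item For every $b>0$ we prove that all weak solutions converge to the steady state or to a cycle, and that there is a stable cycle throughout the unstable region (Theorem \ref{t:glob}).
\item We prove that this cycle is unique for $b\ge8$ and for small $b$, and we disprove uniqueness for an interval of values of $b$ (Theorem \ref{t:num}).
\end{itemize}

As in \cite{JLV26,JLLV26}, the starting point is the slow drift of the amplitude $a$ in \eqref{e:TW}. Section \ref{s:red} expresses this drift through a function $\Phi(a)$, which is defined by a linear ODE. The main step is the inequality $\Phi(1)<0$ at the amplitude where the film touches the wall and the ODE degenerates (Section \ref{ss:touch}). In Section \ref{s:Lyap} we convert it by convex duality into a correction of the entropy of \cite{BF90}. The corrected entropy decreases until the solution is close to a uniformly positive wave. The use of entropy to obtain eventual positivity is known from \cite{BBD95}, and the duality argument is in the spirit of the method of auxiliary functions for time averages \cite{TGD18}.

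\textbf{Notation.}
We write $\av{f}=\frac1{2\pi}\int_{S^1}f$ and $(f|g)=\av{f\bar g}$. The Fourier coefficients of $f$ are $f_n$, and $\Hc^k$ are the Sobolev spaces on $S^1$. By $P$ we denote the projection onto the modes $|n|\le1$, and $\Hc^2_\perp=\Hc^2\cap\ker P$. For $v\in\Hc^2_\perp$, the norm $\|v\|$ is the $\Hc^2$-norm. Further,
\[
\Bc=\pa+\pa^3,\qquad D=\pa^2+\pa^4,\qquad d_n=n^4-n^2,\qquad h_a(x)=1+a\cos x .
\]
Positive constants $c$ and $C$ may change from line to line.

\section{Main results of the paper}

The mass $\av h$ is conserved. The substitution $h\to mh$ replaces $(b,\ep_1,\ep_2)$ by $(m^3b,m^2\ep_1,m^3\ep_2)$, so we consider only solutions with $\av h=1$. Stability is understood in the $\Hc^2$-norm within this hyperplane. A \emph{cycle} is the orbit of a nonstationary periodic solution, and it is called \emph{stable} if it is orbitally asymptotically stable. We put
\[
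\Ec(h)=\tfrac12\av{h'^2-h^2}\ge-\tfrac12,\qquad \Dc(h)=\av{1_{\{h>0\}}h^3(\Bc h)^2}.
\]

\begin{definition}[cf. \cite{BF90,CPT10}]\label{d:weak}
A continuous function $h\ge0$ on $[0,\infty)\times S^1$ with $\av{h}=1$ is a weak solution if the following conditions hold:
\begin{itemize}
\item[(i)] $h\in L^\infty(0,T;\Hc^1)\cap L^2(0,T;\Hc^2)$ for all $T$, and $h_0=h(0)$ satisfies $h_0\in\Hc^1$ and $1/h_0\in L^1$;
\item[(ii)] $h$ is smooth on $\{t>0,\,h>0\}$, and \eqref{e:PDE} holds in distributions with $J=0$ on $\{h=0\}$;
\item[(iii)] for all $t>0$,
\begin{gather}
\Ec(h(t))+\frac b2\int_0^t\Dc(h)\le \Ec(h_0)+\frac{|\ep|^2}{2b}\int_0^t\av{h^3(1+h'^2)},\label{e:energy}\\
\Bigl\langle\frac1{2h(t)}\Bigr\rangle+b\int_0^t\av{h''^2-h'^2}\le\Bigl\langle\frac1{2h_0}\Bigr\rangle+\int_0^t\bigl\langle\bigl(\ep_2h'^2-\tfrac{\ep_1}3h\bigr)\sin\theta\bigr\rangle.\label{e:entropy}
\end{gather}
\end{itemize}
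\end{definition}

Positive classical solutions satisfy \eqref{e:energy}, and they satisfy \eqref{e:entropy} with equality. One sees this by testing \eqref{e:PDE} with $h+h''$ and with $h^{-2}$. Uniqueness of weak solutions is not needed below.

Fix a compact interval $\Ic\subset(0,\infty)$ and let
\[
b\in\Ic,\qquad \ep\in\Omega=\{\ep\in[0,\infty)^2:\ 0<|\ep|<\de_0\}.
\]
For $\ep=0$, the linearization of \eqref{e:PDE} at $h=1$ has the eigenvalues $-bd_n-\ii n$, $n\neq0$, on functions of mean zero. Hence, as in \cite{KLV24}, the implicit function theorem gives a steady state $H=1+O(|\ep|)$ of mass one, which is analytic in $(\ep,b)$. Let
\[
b_*=\sqrt{37/86400}=0.02069\ldots
\]

\begin{theorem}\label{t:dir}
There exist $\de_0=\de_0(\Ic)>0$, an analytic function $E=E(\ep_1,b)=\ep_1+O(\ep_1^3)$, and a $C^1$-function $\mathfrak b(\ep_1)=b_*+O(\ep_1)$ such that the following holds for $\ep\in\Omega$ and $b\in\Ic$:
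\begin{itemize}
\item[(i)] $H$ is exponentially stable if $\ep_2<E$ and unstable if $\ep_2>E$.
\item[(ii)] If $b>\mathfrak b(\ep_1)$, the Hopf bifurcation at $\ep_2=E$ is supercritical: the bifurcating cycles lie in $\{\ep_2>E\}$ and are stable.
\item[(iii)] If $b\le\mathfrak b(\ep_1)$, it is subcritical: they lie in $\{\ep_2<E\}$ and are unstable.
\end{itemize}
\end{theorem}

The next theorem is our main result.

\begin{theorem}\label{t:glob}
There exist $\de_0,c>0$ and $N\in\mathbb N$, depending only on $\Ic$, such that the following holds for $\ep\in\Omega$ and $b\in\Ic$:
\begin{itemize}
\item[(i)] Every $h_0\in\Hc^1$ with $h_0\ge0$, $\av{h_0}=1$, and $1/h_0\in L^1$ is the initial value of a weak solution. Every weak solution satisfies $h\ge c$ after a finite time.
\item[(ii)] Among weak solutions, $H$ is the only steady state, and there are at most $N$ cycles. As $t\to\infty$, every weak solution converges in $\Hc^2$ to $H$ or to one of these cycles.
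\item[(iii)] If $\ep_2>E$, there exists a stable cycle.
\end{itemize}
\end{theorem}

It is natural to expect that the cycle in (iii) is unique, and that $H$ attracts all solutions for $\ep_2<E$ whenever the bifurcation is supercritical. Both statements are true for $b\ge 8$, and both are false in general.

\begin{theorem}\label{t:num}
There exist $b_-\in(0,b_*)$ and $b_+>b_*$ such that, for each $b$, the following holds for $\ep\in\Omega$ with suitable $\de_0,c>0$ depending on $b$:
\begin{itemize}
\item[(i)] Let $b\ge8$. If $\ep_2\le E$, every weak solution converges to $H$. If $\ep_2>E$, there is exactly one cycle.
\item[(ii)] Let $b\le b_-$. There are at most two cycles, and exactly one if $\ep_2>E$.
\item[(iii)] Let $b<b_+$ and $(1-c)\ep_1<\ep_2<E$. Then the stable steady state coexists with at least two cycles, one of which is stable.
\item[(iv)] Let $b_*<b<b_+$ and $E<\ep_2<(1+c)\ep_1$. Then there are at least three cycles, two of which are stable.
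\end{itemize}
\end{theorem}

The three theorems are proved in Section \ref{s:proofs}. We do not determine the exact number of cycles for $b_-<b<8$.

\begin{remark}
In \cite{KLV24} the flux is normalized instead of the mass, which is then $1+O(|\ep|^2)$. Theorems \ref{t:dir} and \ref{t:glob} are uniform in $b$, so they carry over by the scaling above, and the slope of the bifurcation curve at $0$ is still $1$. The arXiv version of \cite{KLV24} gives the slope $\frac{3b}2(1+\sqrt{1+4/b})$. The reason is a missing factor $\ii$ in the coefficient $\lambda^+_{0,2}$ in Section 5.2 of that paper. With the value $\lambda_{0,2}^+=(12b+\ii)/(1+144b^2)$, the computation made there agrees with \eqref{e:G0} below.
\end{remark}

\section{Reduction to a planar dynamical system}\label{s:red}

We decompose
\[
h(\theta)=h_a(x)+v(x),\qquad x=\theta-\vp,\qquad \zeta=a\ee^{\ii\vp}=2\av{h\ee^{\ii\theta}},\qquad Pv=0 .
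\]
Then $|\zeta|\le2$, and
\begin{equation}\label{e:zeta}
\dot\zeta=\ii\zeta+2\ii\av{J\ee^{\ii\theta}} .
\end{equation}
In this section $\ep$ ranges over a full neighborhood of $0$ in $\mathbb R^2$.

\subsection{The invariant manifold}

Here we regard $v$ as a function of $\theta$, so that $(\zeta,v)$ are linear coordinates. Let $0<a_1<a_2<a_3<1$. The \emph{modified equation} is \eqref{e:PDE} with $\ep$ multiplied by a smooth function of $|\zeta|$ that equals $1$ for $|\zeta|\le a_2$ and $0$ for $|\zeta|\ge a_3$. It generates a local semiflow $\Theta_t$ on positive functions in $\Hc^2$, and each $\Theta_t$ is smooth in $(h,\ep,b)$. This is the standard consequence of maximal $L^2$-regularity and the implicit function theorem in $\Hc^1(0,t;L^2)\cap L^2(0,t;\Hc^4)$, see \cite[Chapter 5]{PS16}.

We use the following case of \cite[Theorem 5.1]{HPS77}. Let $Y$ be a Banach space, and let $G(\xi,y)=(\xi,0)+\mathcal N(\xi,y)$ be a map of $\mathbb R^d\times Y$ into itself with $\mathcal N\in C_b^{k+1}$ and $\mathcal N(0)=0$. If the Lipschitz constant of $\mathcal N$ is small enough, depending on $k$, then $G$ has an invariant $C^k$-graph over $\mathbb R^d$ with Lipschitz constant at most $1$. This graph contains every point with a bounded backward orbit.

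\begin{proposition}\label{p:man}
Let $k\in\mathbb N$ and $b_0>0$. There exist $\eta_0,c,C>0$ and a $C^k$-map $\Upsilon(\zeta;\ep,b)\in\Hc^2_\perp$, defined for $|\zeta|\le a_3$ and $(\ep,b)$ near $(0,b_0)$, such that:
\begin{itemize}
\item[(i)] $\Upsilon(\zeta;0,b)=0$, and the graph $\mathcal M=\{v=\Upsilon(\zeta;\ep,b)\}$ is invariant under $\Theta_t$.
\item[(ii)] If $h=(\zeta,v)$ satisfies $|\zeta|\le a_1$ and $\|v\|\le\eta_0$, then $\Theta_th$ exists for all $t\ge0$, and for a certain $\tilde h\in\mathcal M$,
\[
\|\Theta_th-\Theta_t\tilde h\|_{\Hc^2}\le C\ee^{-ct}\|v-\Upsilon(\zeta;\ep,b)\|,\qquad t\ge0 .
\]
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1. The period map.} Fix $a_4\in(a_3,1)$ and let $G=\Theta_{2\pi n}$, $n\in\mathbb N$. For $\ep=0$, all points $(\zeta,0)$ with $|\zeta|\le a_4$ are fixed by $G$. In the rotating frame, the linearization at such a point is $\pa_tu+b(h_a^3\Bc u)'=0$ with $\av u=0$. Hence
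\[
\tfrac{d}{dt}\Ec(u)=-b\av{h_a^3(\Bc u)^2}\le-c\,\Ec(u),
\]
where $\Ec(u)$ is equivalent to $\|(I-P)u\|^2_{\Hc^1}$. By parabolic smoothing, the $v$-derivative of the $v$-component of $G$ has norm at most $C\ee^{-cn}$ at these points.

We adjoin $\ep$ and $b-b_0$ as variables with trivial dynamics and use the norm $|\zeta|+\eta^{-1}\|v\|+\eta^{-3}|(\ep,b-b_0)|$. Multiply $G-(\zeta,0)$ by smooth cut-off functions that equal $1$ on
\[
\mathcal U=\{|\zeta|\le\tfrac12(a_3+a_4),\quad \|v\|\le\eta^2,\quad |(\ep,b-b_0)|\le\eta^4\}
\]
and vanish outside the corresponding set with the bounds $a_4$, $2\eta^2$, $2\eta^4$. The product has Lipschitz constant at most $C\ee^{-cn}+C_n\eta$. Choosing $n$ large and then $\eta$ small, we obtain an invariant graph $\Upsilon$ for the truncated map. Let $g$ be the induced homeomorphism of the $\zeta$-plane.

\emph{Step 2. Statement (i).} Fixed points lie on the graph. So $\Upsilon=0$ for $\ep=0$, and $\Upsilon=0$, $g(\zeta)=\zeta$ for $|\zeta|\ge a_3$. Consequently, $g$ maps the disc $|\zeta|\le a_3$ onto itself, and each $h\in\mathcal M$ has a full $G$-orbit in $\{|\zeta|\le a_3,\ \|v\|\le C|\ep|\}$. For $0\le t\le2\pi n$ and small $\ep$, the image of this orbit under $\Theta_t$ is a full $G$-orbit in $\mathcal U$. Hence it lies on the graph. Since the circle $|\zeta|=a_3$ is a trajectory, $\mathcal M$ is invariant.

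\emph{Step 3. Statement (ii).} For an orbit $(\zeta_j,v_j)$ of the truncated map, put $\rho_j=\|v_j-\Upsilon(\zeta_j)\|$. The small Lipschitz constant gives $\rho_{j+1}\le\rho_j/4$, $|\zeta_{j+1}-g(\zeta_j)|\le C\rho_j$, and $\operatorname{Lip}g^{-1}\le2$. Thus $g^{-j}(\zeta_j)$ converges to a point $\tilde\zeta$, and $|\zeta_j-g^j(\tilde\zeta)|\le C4^{-j}\rho_0$. For small $\eta_0$ and $\ep$, we have $|\tilde\zeta|\le a_3$ and the orbit stays in $\mathcal U$. The Lipschitz continuity of $\Theta_t$ for $0\le t\le 2\pi n$ now gives (ii).
\end{proof}

\subsection{The entropy balance and the return map}

Let $\Sc(h)=\av{\frac1{2h}-\frac{\ep_1}3h\cos\theta}$. By \eqref{e:entropy} and \eqref{e:zeta}, positive solutions satisfy
\begin{equation}\label{e:S}
\tfrac d{dt}\Sc=-b\av{v''^2-v'^2}+\tfrac{\ep_1}3\av{J\sin\theta}+\ep_2\av{h'^2\sin\theta}.
\end{equation}
A \emph{test function} is a real trigonometric polynomial $\phi(\vp,x)$ with $P\phi(\vp,\cdot)=0$. For $v\in\Hc^2_\perp$ and $\theta=x+\vp$ we define
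\begin{align*}
j(v)&=h_a^3\bigl(b\Bc v-\tfrac{\ep_1}3\cos\theta+\ep_2h_a'\sin\theta\bigr)\in\Hc^{-1},\\
\Qc(v)&=-b\av{v''^2-v'^2}+\tfrac{\ep_1}3\av{j(v)\sin\theta}+2\ep_2\av{h_a'v'\sin\theta},\\
\Cc_\phi(v)&=\av{v\,\pa_\vp\phi+j(v)\,\pa_x\phi}.
\end{align*}
Let $\|v\|\le1$, let $a$ be bounded away from $0$, and put $\varrho=|\ep|+\|v\|$. Then $J=O(\varrho)$ and $J-j(v)=O(\varrho^2)$ in $\Hc^{-1}$, and $\dot\vp=1+O(\varrho)$. Since $\av{h_a'^2\sin\theta}=0$, we get
\begin{align}
\tfrac d{dt}\Sc&=\Qc(v)+O(|\ep|\varrho^2),\label{e:S2}\\
\tfrac d{dt}\av{v\phi}&=\av{(v+J)\pa_x\phi}+\dot\vp\av{v(\pa_\vp\phi-\pa_x\phi)}=\Cc_\phi(v)+O(\varrho^2).\label{e:C2}
\end{align}

The averages over $\vp$, denoted by $\Av$, are expressed through the periodic problem
\begin{equation}\label{e:W}
\ii W=h_a^3(f-bDW),\qquad f=p\ee^{\ii x}+q(1-\ee^{2\ii x}),\qquad p=\frac{\ep_1}3,\quad q=\frac{\ep_2a}2,
\end{equation}
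and the \emph{drift function}
\begin{equation}\label{e:Phi}
\Phi(a)=-b\sum_n n^2d_n|W_n|^2+p\Re W_1-8q\Re W_2 .
\end{equation}
For $|a|<1$, the operator $bD+\ii h_a^{-3}\colon\Hc^4\to L^2$ has index zero. It is injective, since the imaginary part of its form is positive. Hence $W$ and $\Phi$ are analytic in $(a,b)$, and $\Phi$ is a quadratic form in $\ep$. The shift $x\to x+\pi$ gives $W_n(-a)=(-1)^{n-1}W_n(a)$, and $W=-\ii p\ee^{\ii x}$ for $a=0$. Therefore
\[
\Phi(a)=a^2\,\Gamma(a^2)\quad\text{with a function $\Gamma$ analytic on $[0,1)$.}
\]

\begin{lemma}\label{l:harm}
Let $0<a\le1$, and let $v\in L^2(S^1_\vp;\Hc^2_\perp)$ satisfy $\Av\Cc_\phi(v)=0$ for all test functions $\phi$. Then \eqref{e:W} has a solution $W\in\Hc^3$ for which $2\Av\Qc(v)\le\Phi(a)$. If $a<1$, equality holds.
\end{lemma}

\begin{proof}
The assumption means $\pa_\vp v+(I-P)j(v)'=0$. Let $\Re(\hat v\ee^{\ii\vp})$ and $\Re(-\ii W\ee^{\ii\vp})$ be the first harmonics in $\vp$ of $v$ and $j(v)$. Then $\hat v=(I-P)W'$ and $-\ii W=h_a^3(b\Bc\hat v-f)$. So $W$ belongs to $\Hc^3$ and solves \eqref{e:W}. The three terms of $2\Av\Qc(v)$ give the three terms of \eqref{e:Phi}, except that the other harmonics of $v$ add a nonpositive amount to the first one.

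Each of these other harmonics solves $\ii ku+b(I-P)(h_a^3\Bc u)'=0$. If $a<1$, then $u$ is smooth. Testing with $u+u''$ and taking real parts gives $\Bc u=0$, and so $u=0$.
\end{proof}

On $\mathcal M$, equation \eqref{e:zeta} is a planar $C^k$-system $\dot\zeta=\ii\zeta+O(|\ep|)$. By Proposition \ref{p:man}(ii), $H$ lies on $\mathcal M$. Let $\zeta_H$ be its coordinate. In polar coordinates centered at $\zeta_H$, the angular velocity is $1+O(|\ep|)$. So the trajectory from $\zeta_H+a$, where $a\in[-a_1,a_1]$, returns after one revolution to a point $\zeta_H+\Pi(a)$. The map $\Pi$ is increasing and of class $C^{k-1}$ in $(a,\ep,b)$, and $\Pi(0)=0$. We put
\[
\Delta(a)=\frac{\Pi(a)-a}{2\pi a(1-a^2)^{3/2}} .
\]

\begin{proposition}\label{p:ret}
For $k\ge5$, we have $\Delta(a)=\Gamma(a^2)+O(|\ep|^3)$ in $C^{k-5}[-a_1,a_1]$.
\end{proposition}

\begin{proof}
Since $\Delta$ is of class $C^{k-2}$, it suffices to identify its Taylor polynomial in $\ep$ for fixed $a\ne0$. Along the revolution we have $v=v_1(\vp)+O(|\ep|^2)$, where $v_1$ is the part of $\Upsilon(|a|\ee^{\ii\vp};\ep,b)$ that is linear in $\ep$. Integrating \eqref{e:C2}, we find $\Av\Cc_\phi(v_1)=O(|\ep|^2)$, and hence $\Av\Cc_\phi(v_1)=0$. By \eqref{e:S2} and Lemma \ref{l:harm}, the increment of $\Sc$ over the revolution is $\pi\Phi(a)+O(|\ep|^3)$.

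On the other hand, $\av{1/h_a}=(1-a^2)^{-1/2}$. So the same increment equals
\[
\bigl(\tfrac a2(1-a^2)^{-3/2}+O(|\ep|)\bigr)(\Pi(a)-a).\qedhere
\]
\end{proof}

\section{The sign of the drift function}\label{s:drift}

From now on $\ep\neq0$ and $\ep_1,\ep_2\ge0$. First let $0<a<1$, and write
\[
a=\frac{2r}{1+s},\quad s=r^2,\quad 0<r<1,\qquad R=bDW,\qquad V=h_a^3f .
\]
The nonzero Fourier coefficients of $h_a^3=(1+s)^{-3}|1+r\ee^{\ii x}|^6$ are
\[
m_0=1+\tfrac32a^2,\qquad m_{\pm1}=\tfrac32a+\tfrac38a^3,\qquad m_{\pm2}=\tfrac34a^2,\qquad m_{\pm3}=\tfrac18a^3 .
\]
Equation \eqref{e:W} gives
\begin{equation}\label{e:R}
\frac{\ii R_n}{bd_n}+\sum_{|k|\ge2}m_{n-k}R_k=V_n=pm_{n-1}+q(m_n-m_{n-2}),\qquad|n|\ge2 .
\end{equation}
The factorization of $h_a^3$ implies the following fact.
\begin{itemize}
\item[(F)] If each of $Y_n$ and $Y_{-n}$ equals, for $n\ge-1$, the product of $(-r)^n$ and a quadratic polynomial in $n$, then $(I-P)(h_a^3Y)=0$.
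\end{itemize}
Take $Y_n=(1-n^2)(-r)^{|n|}$. By (F), $(W|Y)=-\ii(f|h_a^3Y)$, which is purely imaginary. Next, test \eqref{e:W} with $h_a^{-3}W$. These two steps give
\[
\Re W_0=\sum_{|n|\ge2}(n^2-1)(-r)^{|n|}\Re W_n,\qquad b\sum d_n|W_n|^2=\Re\bigl(pW_1+qW_0-qW_2\bigr).
\]
Hence
\begin{align}
-\Phi&=b\sum(n^2-1)d_n|W_n|^2+q\Re(7W_2+W_0)\label{e:Phi2}\\
&=\frac1b\Bigl(\sum_{|n|\ge2}\frac{|R_n|^2+q(-r)^{|n|}\Re R_n}{n^2}+\frac{7q}{12}\Re R_2\Bigr).\label{e:Phi3}
\end{align}

\subsection{Small amplitudes}

\begin{proposition}\label{p:small}
We have
\begin{equation}\label{e:G0}
\Gamma(0)=\frac{3b(\ep_2-\ep_1)(3\ep_1+4\ep_2)}{1+144b^2}.
\end{equation}
For $\ep=(1,1)$, we have $\Gamma(\sigma)=\Gamma_1(b)\sigma+\Gamma_2(b)\sigma^2+O(\sigma^3)$, where
\[
\Gamma_1(b)=\frac{3b\,(37-86400b^2)}{2(1+144b^2)(1+5184b^2)}\qquad\text{and}\qquad\Gamma_2(b_*)>0 .
\]
\end{proposition}

\begin{proof}
Put $g_n=bd_n/(bd_n+\ii)$, so that $\Re g_n=|g_n|^2$. By \eqref{e:R}, $R=\frac a2(\ep_1-\ep_2)g_2\ee^{2\ii x}+O(a^2)$ in $L^2$. Inserting this in \eqref{e:Phi3} gives \eqref{e:G0}.

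Let $\ep=(1,1)$. Then $V_2=-\frac14a^3$, $V_3=-\frac12a^2-\frac18a^4$, $V_4=-\frac13a^3$, and $V_{-2}=\frac5{12}a^3$. The other $V_n$ with $|n|\ge2$ are $O(a^4)$. From \eqref{e:R} and the parity of $R_n$ in $a$ we obtain
\begin{gather*}
R_3=A_3a^2+B_3a^4+O(a^6),\qquad R_2=A_2a^3+B_2a^5+O(a^7),\\
R_4=A_4a^3+O(a^5),\qquad R_{-2}=A_{-2}a^3+O(a^5).
\end{gather*}
The remaining part of $R$ is $O(a^4)$ in $L^2$. The coefficients are
\begin{gather*}
A_3=-\tfrac12g_3,\quad A_2=-g_2(\tfrac14+\tfrac32A_3),\quad A_4=-g_4(\tfrac13+\tfrac32A_3),\quad A_{-2}=\tfrac5{12}g_2,\\
B_3=-g_3\bigl(\tfrac18+\tfrac32(A_2+A_3+A_4)\bigr),\qquad
B_2=-g_2\bigl(\tfrac32A_2+\tfrac32B_3+\tfrac38A_3+\tfrac34A_4\bigr).
\end{gather*}
By \eqref{e:Phi3}, $-b\Gamma_1=\frac19|A_3|^2+\frac7{24}\Re A_2$, which is the stated formula. Further,
\begin{multline}\label{e:G2}
-b\Gamma_2=\tfrac29\Re(\bar A_3B_3)+\tfrac14|A_2|^2+\tfrac14|A_{-2}|^2+\tfrac1{16}|A_4|^2\\
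+\tfrac7{24}\Re B_2+\tfrac1{32}\Re(A_2+A_{-2})-\tfrac1{144}\Re A_3 .
\end{multline}
For $b=b_*$ put $z=\ii\sqrt{150/37}$. Then $g_2=\frac{37}{637}(1-2z)$, $g_3=\frac{37}{161}(3-z)$, and $g_4=\frac{37}{385}(10-z)$. This gives
\begin{gather*}
A_2=-\tfrac{37}{4508}(8+5z),\qquad A_4=\tfrac{37}{13524}(40-67z),\\
B_3=\tfrac{2943+1480z}{9016}\,g_3,\qquad B_2=\tfrac{37(7745z-33056)}{2903152}\,g_2 .
\end{gather*}
Up to errors below $10^{-5}$, the seven terms in \eqref{e:G2} are
\[
-0.02501,\quad 0.00278,\quad 0.00252,\quad 0.00926,\quad 0.00642,\quad -0.00130,\quad 0.00239 .
\]
Hence $b_*\Gamma_2(b_*)>0.0028$.
\end{proof}

\subsection{The touchdown amplitude}\label{ss:touch}

\begin{proposition}\label{p:touch}
Let $a=1$ and $b>0$. For every solution $W\in\Hc^3$ of \eqref{e:W}, the number $\Phi(1)$ defined by \eqref{e:Phi} is negative.
\end{proposition}

\begin{proof}
In this proof $h=1+\cos x$ and $y=x-\pi$.

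\emph{Step 1. The function $W/h^3$ is smooth.} Only $y=0$ needs attention. The operator $h^3D$ maps $y^mC^\infty$ into $y^{m+2}C^\infty$. Hence
\[
Z=W+\ii\sum_{j=0}^n(\ii bh^3D)^j(h^3f)
\]
solves $(bD+\ii h^{-3})Z=F\in y^{2n+2}C^\infty$ for $y\ne0$. Let $\psi$ be a standard cut-off function that equals $1$ on $I_\de=\{\de\le|y|\le2\de\}$ and is supported in $I'_\de=\{\de/2\le|y|\le4\de\}$. Test with $\psi^4Z$, add the real and imaginary parts, and absorb the lower-order terms in $\int\psi^4|Z''|^2$. This gives
\[
\de^{-6}\|Z\|^2_{L^2(I_\de)}\le C\de^{-4}\|Z\|^2_{L^2(I'_\de)}+C\de^4\|F\|^2_{L^2(I'_\de)} .
\]
By iteration, $\|Z\|_{L^2(I_\de)}=O(\de^{2n})$. By the equation and interpolation, each derivative of $Z$ costs at most a factor $\de^{-3/2}$. Since $n$ is arbitrary, the claim follows.

In particular, $\om=W/h$ is smooth, $\om(\pi)=0$, and $W_n=\om_n+\frac12(\om_{n-1}+\om_{n+1})$.

\emph{Step 2. Lowering the order of the quadratic form.} Put
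\[
U=-3\frac{h'}hW'-\frac92\om,\qquad MW=-W''-U-2W=-h^3(h^{-3}W')'+\frac{9W}{2h}-2W .
\]
The number $(h^{-3}W|MW)$ is real. So \eqref{e:W} implies
\begin{equation}\label{e:mult}
b\Re(DW|MW)=\Re(f|MW).
\end{equation}
From $h'^2=h(2-h)$ we get $U=3W-3h'\om'-\frac{21}2\om$, that is,
\[
U_n=\tfrac32(n\om_{n-1}-5\om_n-n\om_{n+1}).
\]
In $\Re\sum d_nW_n\bar U_n$, the products of $\om_{n-1}$ and $\om_{n+1}$ cancel. Moreover,
\begin{gather*}
\tfrac12(n+1)d_{n+1}-5d_n-\tfrac12(n-1)d_{n-1}=12n^2,\\
(n-\tfrac32)d_{n+1}-(n+\tfrac52)d_n=-3n(n+1).
\end{gather*}
With $\xi_n=|n|\om_n$ and $\xi=\sum\xi_n\ee^{\ii nx}$, it follows that
\[
\Re(DW|U)=18\sum|\xi_n|^2-\tfrac92\sum\Re\xi_n\bar\xi_{n+1}=\tfrac92\av{(4-\cos x)|\xi|^2}.
\]
We use \eqref{e:mult} to eliminate $\sum n^2d_n|W_n|^2$ from \eqref{e:Phi}. The result is
\begin{equation}\label{e:PhiQ}
-\Phi(1)=bQ+\Re u(\om),\qquad Q=\tfrac92\av{(4-\cos x)|\xi|^2}+2\sum d_n|W_n|^2,
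\end{equation}
where $u$ is the linear functional
\begin{align*}
u(\om)&=p(-2W_1-U_1)+q(6W_2+U_2-2W_0-U_0)\\
&=p\bigl(-\tfrac52\om_0+\tfrac{11}2\om_1+\tfrac12\om_2\bigr)+q\bigl(-\om_{-1}+\tfrac{11}2\om_0+5\om_1-\tfrac32\om_2\bigr).
\end{align*}
We have $Q>0$, since $\om(\pi)=0$ and $\om\not\equiv0$.

\emph{Step 3. The linear term as a quadratic form.} Apply $u$ to $\ii\om=h^2f-bh^2DW$. This gives $\ii u(\om)=\gamma-b\tilde u$, where
\begin{align*}
\gamma=u(h^2f)&=\tfrac14(25p^2+30pq+31q^2)>0,\\
\tilde u=u(h^2DW)&=p\bigl(\tfrac{135}2W_2+135W_3+30W_4-\tfrac{15}2W_{-2}\bigr)\\
&\quad+q\bigl(\tfrac{99}2W_2-18W_3-90W_4+\tfrac92W_{-2}-18W_{-3}\bigr).
\end{align*}
Multiplying by $\overline{u(\om)}$ and taking real parts, we obtain
\begin{equation}\label{e:rank}
\gamma\Re u(\om)=b\Re\bigl(\tilde u\,\overline{u(\om)}\bigr).
\end{equation}
It remains to compare two quadratic forms that do not involve $b$.

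\emph{Step 4. The comparison.} Since $(4-\cos x)(4+\cos x)\ge15$,
\[
Q\ge\tfrac{135}2\av{|\xi|^2/(4+\cos x)}+2\sum d_n|W_n|^2 .
\]
We regard the right-hand side as the square of a Hilbert norm of the pair $(\xi,(I-P)W)$, treating the two components as independent. A functional $\sum\alpha_n\xi_n+\sum_{|n|\ge2}\beta_nW_n$ with real coefficients has the dual norm given by
\[
|(\alpha;\beta)|^2=\frac2{135}\sum_n(4\alpha_n^2+\alpha_n\alpha_{n+1})+\sum_{|n|\ge2}\frac{\beta_n^2}{2d_n}.
\]
Let $\tau_0=0$ and $\tau_n=(-1)^{n-1}/|n|$ for $n\neq0$. Then $\om(\pi)=0$ means $\om_0=\sum\tau_n\xi_n$. Also,
\begin{align*}
60W_2+24W_3&=30\xi_1+36\xi_2+18\xi_3+3\xi_4,\\
42W_2-24W_3&=21\xi_1+15\xi_2-\xi_3-3\xi_4 .
\end{align*}
Thus $u(\om)$ and $\tilde u$ are the values of the functionals $\ub=p\ub_1+q\ub_2$ and $\tilde\ub=p\ub_3+q\ub_4$, where, in terms of the unit sequences $e_n$,
\begin{align*}
\ub_1&=\bigl(-\tfrac52\tau+\tfrac{11}2e_1+\tfrac14e_2;\ 0\bigr),\qquad
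\ub_2=\bigl(\tfrac{11}2\tau+5e_1-\tfrac34e_2-e_{-1};\ 0\bigr),\\
\ub_3&=\bigl(30e_1+36e_2+18e_3+3e_4;\ \tfrac{15}2e_2+111e_3+30e_4-\tfrac{15}2e_{-2}\bigr),\\
\ub_4&=\bigl(21e_1+15e_2-e_3-3e_4;\ \tfrac{15}2e_2+6e_3-90e_4+\tfrac92e_{-2}-18e_{-3}\bigr).
\end{align*}
The only infinite sum in their Gram matrix is $\sum(4\tau_n^2+\tau_n\tau_{n+1})=\frac43\pi^2-2$. Up to errors below $0.01$, this matrix is
\[
\begin{pmatrix}
1.35&0.38&8.92&5.49\\
0.38&9.13&14.84&10.89\\
8.92&14.84&268.39&77.92\\
5.49&10.89&77.92&67.11
\end{pmatrix}.
\]
Since $p,q\ge0$, we conclude that
\begin{gather*}
|\ub|^2\le1.4p^2+0.8pq+9.2q^2,\qquad|\tilde\ub|^2\le269p^2+156pq+68q^2,\\
2\gamma+\ub\cdot\tilde\ub\ge21p^2+35pq+26q^2 .
\end{gather*}
Consequently,
\[
(2\gamma+\ub\cdot\tilde\ub)^2-|\ub|^2|\tilde\ub|^2\ge64p^4+pq(1036p^2-378pq+330q^2)+50q^4>0 .
\]
The least eigenvalue of the symmetrization of $\ub\otimes\tilde\ub$ is $\frac12(\ub\cdot\tilde\ub-|\ub||\tilde\ub|)$, and we have shown that it exceeds $-\gamma$. So $\Re(\tilde u\,\overline{u(\om)})>-\gamma Q$. Together with \eqref{e:PhiQ} and \eqref{e:rank}, this gives $\Phi(1)<0$.
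\end{proof}

\subsection{Zeros of the drift function for large and small $b$}

\begin{proposition}\label{p:zeros}
Counted with multiplicity, $\Gamma$ has at most one zero in $[0,1)$ if $b\ge8$. It has at most two zeros if $b\le b_-$, where $b_-\in(0,b_*)$ does not depend on $\ep$.
\end{proposition}

\begin{proof}
\emph{Step 1. Reformulation.} The system \eqref{e:R} splits into the parts $n\ge2$ and $n\le-2$. On each part, the matrix $(m_{n-k})$ equals $(1+s)^{-3}(I+rS^*)^3(I+rS)^3$, where $S$ is the shift that increases $|n|$. If the first term of \eqref{e:R} is omitted, then by (F) the solution is $f-Y$, where
\[
Y_n=(-r)^n(1+n)\bigl(q(1-n)-\tfrac{np}{2r}\bigr),\quad Y_{-n}=(-r)^n(1-n)\bigl(q(1+n)+\tfrac{nrp}2\bigr),\quad n\ge-1 .
\]
Put $w_n=2(-1)^nR_n/(a|n|)$ and $\Psi(s)=-4b\Gamma(a^2)$. In $\ell^2(|n|\ge2)$, formulae \eqref{e:R} and \eqref{e:Phi3} become
\begin{equation}\label{e:w}
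w+\tfrac\ii bKw=w^0,\qquad\Psi=\|w\|^2+\Re(w,l),\qquad l_n=\ep_2\bigl(r^{|n|}/|n|+\tfrac76\de_{n2}\bigr).
\end{equation}
Here, for $n\ge2$,
\begin{gather*}
w^0_n=\ep_2(n-\tfrac1n)r^n+\tfrac{\ep_1}6(1+s)(n+1)r^{n-2}-\tfrac{\ep_2}2\de_{n2},\\
w^0_{-n}=\ep_2(n-\tfrac1n)r^n+\tfrac{\ep_1}6(1+s)(n-1)r^n,
\end{gather*}
and on each part
\[
K=(1+s)^3K_1K_2,\qquad K_1=|n|^{-1}(I-rS)^{-3},\qquad K_2=(I-rS^*)^{-3}(|n|^3-|n|)^{-1}.
\]

\emph{Step 2. If $b\ge8$, then $\Psi>0$ for $s\ge\frac14$.} The first row of $K$ has the entries $K_{2n}=(1+s)^3r^{n-2}/(4n+4)$. Its squared norm is at most $4(\pi^2/6-5/4)<1.6$. By \eqref{e:w},
\[
\sum_\pm(\Re w_{\pm2}-w^0_{\pm2})^2\le\tfrac1{40}\|\Im w\|^2 .
\]
It follows that
\[
\Psi+\tfrac14\|l\|^2=\|w+\tfrac12l\|^2\ge\tfrac{40}{41}\sum_\pm(w^0_{\pm2}+\tfrac12l_{\pm2})^2\ge\tfrac{40}{41}\bigl(\tfrac14\ep_1^2+X\ep_2^2\bigr),
\]
where $X=(\frac74s+\frac1{12})^2+(\frac74s)^2\le8s^2$. Also, $\frac14\|l\|^2\le\ep_2^2\bigl((\frac7{12}+\frac s4)^2+\frac{s^2}{16}+\frac{s^3}5\bigr)$. Hence
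\[
\Psi\ge\tfrac15\ep_1^2+\ep_2^2\bigl(6s^2-\tfrac13-\tfrac15s^3-\tfrac15s^2\bigr)>0 .
\]

\emph{Step 3. If $b\ge8$, then $\Psi''>0$ on $[0,\frac14]$.} Let $\Psi^0=\|w^0\|^2+(w^0,l)=\sum c_ks^k$. With all sums taken over $n\ge2$,
\begin{multline*}
\Psi^0=\tfrac{\ep_1^2}{36}(1+s)^2\sum\bigl((n+1)^2s^{n-2}+(n-1)^2s^n\bigr)+\ep_2^2\Bigl(2\sum(n^2-1)s^n-\tfrac13\Bigr)\\
+\tfrac{\ep_1\ep_2}6(1+s)\Bigl(\tfrac12+\sum(2n-\tfrac1n)\bigl((n+1)s^{n-1}+(n-1)s^n\bigr)\Bigr).
\end{multline*}
So $c_k\ge0$ for $k\ge1$, and
\[
c_1=\tfrac{17}{18}\ep_1^2+\tfrac{11}6\ep_1\ep_2,\quad
c_2=\tfrac{67}{36}\ep_1^2+\tfrac{55}9\ep_1\ep_2+6\ep_2^2,\quad
c_3=3\ep_1^2+\tfrac{305}{24}\ep_1\ep_2+16\ep_2^2 .
\]
The entries of $K$, $l$, and $w^+=w^0+\ep_2e_2$ are polynomials in $r$ with nonnegative coefficients, and $w^+$ majorizes $w^0$ coefficientwise. At $s=\frac13$, summation gives $\|w^+\|\le\ep_1+1.6\ep_2$ and $\|l\|\le1.4\ep_2$. At the same point, the Hilbert--Schmidt norms give
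\begin{align*}
\|K_1\|^2&\le\sum_{k\ge0}\tbinom{k+2}2^23^{-k}\sum_{n\ge k+2}n^{-2}\le\tfrac13\sum_{k\ge0}(k+1)^2(k+2)3^{-k}=\tfrac{45}8,\\
\|K_2\|^2&\le\sum_{n\ge2}(n^3-n)^{-2}\sum_{k\le n-2}\tbinom{k+2}2^23^{-k}\\
&\le\tfrac1{36}+\tfrac4{576}+\tfrac8{3600}+19\sum_{n\ge5}(n^3-n)^{-2}<\tfrac1{25}.
\end{align*}
Thus $\|K\|^2/b^2<0.02$ at $s=\frac13$. We expand $w$ in the Neumann series. The odd powers of $1/b$ drop out of $\Psi$, and $\Psi-\Psi^0=\sum\tilde c_ks^k$ with
\begin{align*}
\sum|\tilde c_k|3^{-k}&\le\sum_{j\ge1}0.02^j\bigl((2j+1)\|w^+\|^2+\|l\|\|w^+\|\bigr)\\
&\le0.0621\ep_1^2+0.23\ep_1\ep_2+0.21\ep_2^2<c_3/48 .
\end{align*}
For $k\ge2$, the convex function $k(k-1)3^ks^{k-2}$ is at most $18$ at $s=0$ and at most $90$ at $s=\frac14$. Therefore, on $[0,\frac14]$,
\[
\Psi''\ge2c_2+6c_3s-(18+288s)\tfrac{c_3}{48}=2c_2-\tfrac38c_3>0 .
\]
If $\ep_1<\ep_2$, then $\Psi(0)<0$ by \eqref{e:G0}. If $\ep_1\ge\ep_2$, then $\Psi'(0)\ge c_1-c_3/16>0$. In both cases $\Psi$ has at most one zero, and this zero is simple.

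\emph{Step 4. Small $b$.} Let $|\ep|=1$. Since $\Re W_n=-b\Im(h_a^3DW)_n$, formula \eqref{e:Phi2} reads
\begin{equation}\label{e:Phi4}
-\Phi/b=\sum d_n\bigl((n^2-1)|W_n|^2-q(7m_{n-2}+m_n)\Im W_n\bigr).
\end{equation}
If $W$ is replaced by $-\ii V$, the right-hand side becomes $a^2\mathcal P(a^2)$, where
\begin{gather*}
\mathcal P(\sigma)=\mathcal P_0+\mathcal P_1\sigma+\mathcal P_2\sigma^2+39\ep_2^2\sigma^3,\qquad
\mathcal P_0=9\ep_1^2+3\ep_1\ep_2-12\ep_2^2,\\
\mathcal P_1=\tfrac12(81\ep_1^2-201\ep_1\ep_2+9\ep_2^2),\qquad
\mathcal P_2=\tfrac18(55\ep_1^2-729\ep_1\ep_2+1944\ep_2^2).
\end{gather*}
We have $8\mathcal P(1)=451\ep_1^2-1509\ep_1\ep_2+2196\ep_2^2>0$. If $\ep_1\le3\ep_2$, then $\mathcal P_2>0$, so that $\mathcal P''>0$ on $[0,1]$. If $\ep_1\ge3\ep_2$, then $\mathcal P_0$, $\mathcal P_1$, and $\mathcal P_0+\mathcal P_2$ are positive, so that $\mathcal P>0$ on $[0,1]$. Thus $\mathcal P$ has at most two zeros in $[0,1]$, counted with multiplicity.

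Since $h_a^{-3}\ge\frac18$, the inverse of $bD+\ii h_a^{-3}$ has norm at most $8$ in $L^2$. Hence $\|W+\ii V\|_{L^2}\le Cb$ uniformly in $a<1$. Dropping the nonnegative terms with $|n|>5$ in \eqref{e:Phi4}, we get $-\Phi/b\ge a^2\mathcal P(a^2)-Cb$. So there is $a'<1$ such that $\Phi<0$ on $[a',1)$ for all small $b$.

For $a$ in a complex neighborhood of $[-a',a']$ we still have $\Re h_a^{-3}\ge c$. The same resolvent bound gives $W=-\ii\sum_{j\le2}(\ii bh_a^3D)^jV+O(b^3)$ in $L^2$, and the equation shows that the error is $O(b^2)$ in $\Hc^4$. By \eqref{e:Phi4} and Cauchy's estimates, $-\Gamma/b\to\mathcal P$ in $C^2[0,a'^2]$ as $b\to0$, uniformly in $\ep$. Rolle's theorem completes the proof.
\end{proof}

\section{A Lyapunov functional for weak solutions}\label{s:Lyap}

\begin{lemma}\label{l:int}
Let $h\in\Hc^2$ be nonnegative and smooth on $\{h>0\}$, with $\av h=1$ and $\Dc(h)<\infty$. Then $1_{\{h>0\}}h^3\Bc h$ coincides with the product of $h^3$ and the distribution $\Bc h\in\Hc^{-1}$. Moreover,
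\begin{equation}\label{e:int}
\av{h^3(1+h'^2)}\le C\bigl(1+\Dc(h)+\av{h''^2}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
At an endpoint of a component of $\{h>0\}$ we have $h=h'=0$. Since $h''\in L^2$, also $\liminf h|h''|=0$ there. So we may integrate by parts on each component. This proves the first statement, and it also gives
\begin{equation}\label{e:int2}
\av{hh''^2}=\av{hh'^2}-\av{1_{\{h>0\}}hh'\Bc h}\le C\av{h''^2}+\Dc(h)^{1/2}\av{h'^2/h}^{1/2}.
\end{equation}
The identity $\av{g'^4/g^2}=3\av{g'^2g''/g}$ for $g=h+\de$ yields, as $\de\to0$,
\[
\av{h'^2/h}^2\le\av{h'^4/h^2}\le9\av{h''^2},
\]
where the quotients are set to zero on $\{h=0\}$. Finally, let $Y=\av{h^3h'^2}$. Since $\av h=1$,
\[
\max h^3\le1+CY^{1/2},\qquad Y=-\tfrac14\av{h^4h''}\le\tfrac14\max h^3\,\av{hh''^2}^{1/2}.
\]
Hence $\max h^3+Y\le C(1+\av{hh''^2})$, and \eqref{e:int} follows.
\end{proof}

The next lemma is the dual form of Proposition \ref{p:touch}. It allows $a>1$.

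\begin{lemma}\label{l:dual}
Let $b_0>0$, and let $\ep^0\in[0,\infty)^2$ be a unit vector. There exist a test function $\phi$, a real trigonometric polynomial $\chi$, and $c>0$ such that
\begin{equation}\label{e:dual}
\Qc(v)+|\ep|\,\Cc_\phi(v)+|\ep|^2\pa_\vp\chi(\vp)\le-c\bigl(|\ep|^2+\|v\|^2\bigr)
\end{equation}
for all $\vp$ and all $v\in\Hc^2_\perp$, whenever $(a,\ep/|\ep|,b)$ is close to $(1,\ep^0,b_0)$.
\end{lemma}

\begin{proof}
First let $(a,\ep,b)=(1,\ep^0,b_0)$. On $L^2(S^1_\vp;\Hc^2_\perp)$, the functional $\Av\Qc$ is a continuous quadratic polynomial with negative definite quadratic part. So the set $\{\Av\Qc\ge0\}$ is weakly compact. By Lemma \ref{l:harm} and Proposition \ref{p:touch}, none of its points satisfies all the affine constraints $\Av\Cc_\phi=0$. By compactness, the same is true for a finite family of these constraints.

If this family is consistent, the constrained maximum of $\Av\Qc$ is negative. The Lagrange multiplier rule and concavity then give a test function $\phi$ with
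\[
\max_v\Av(\Qc+\Cc_\phi)(v)<0 .
\]
If the family is inconsistent, a linear combination of the constraints is a negative constant, and a large multiple of it gives the same conclusion.

The maximum can be taken separately for each $\vp$. The quadratic part is diagonal in the Fourier basis, and the other terms involve finitely many modes. So $\mu(\vp)=\max_{v\in\Hc^2_\perp}(\Qc+\Cc_\phi)(v)$ is a trigonometric polynomial, and $\Av\mu<0$. Choose $\chi$ with $\pa_\vp\chi=\Av\mu-\mu$.

For fixed $(\vp,a,\ep/|\ep|,b)$, the left-hand side of \eqref{e:dual} is a bounded quadratic form in $(|\ep|,v)$. We have shown that it is negative definite at $(1,\ep^0,b_0)$, uniformly in $\vp$. It depends continuously on the parameters in the operator norm, which proves the lemma.
\end{proof}

\begin{proposition}\label{p:abs}
There exists $a_0=a_0(\Ic)\in(\frac12,1)$ such that for $b\in\Ic$:
\begin{itemize}
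\item[(i)] $\Phi<0$ on $[a_0,1)$.
\item[(ii)] For each $\eta>0$ there is $\de_0=\de_0(\Ic,\eta)>0$ with the following property. If $\ep\in\Omega$, every weak solution satisfies $|\zeta(t_0)|<a_0$ and $\|v(t_0)\|\le\eta$ at some time $t_0>0$.
\end{itemize}
\end{proposition}

\begin{proof}
By compactness, there are $a_0\in(\frac12,1)$ and finitely many pairs $(\phi,\chi)$ such that, for each $\ep$ and $b\in\Ic$, one of them satisfies \eqref{e:dual} for all $a\in[a_0,2-a_0]$. To prove (i), insert $v=(I-P)\Re(W'\ee^{\ii\vp})$ and average. Then $\Av\Cc_\phi(v)=0$ and $2\Av\Qc(v)=\Phi(a)$.

In (ii) we may assume that $\eta$ is small. Then $h\ge0$ and $\|v\|\le\eta$ imply $|\zeta|\le2-a_0$. Let $\vartheta$ be a smooth function that vanishes near $0$ and equals $1$ on $[\frac12,\infty)$. For a small constant $\nu>0$, put
\[
\mathcal L(h)=\Sc(h)+\nu\Ec(h)+\vartheta(|\zeta|)\bigl(|\ep|\av{v\phi}+|\ep|^2\chi(\vp)\bigr).
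\]
The last term is a smooth function of finitely many Fourier coefficients of $h$. These coefficients are bounded by $1$ and absolutely continuous in $t$. So $\mathcal L$ is bounded below, and Definition \ref{d:weak} gives
\[
\mathcal L(h(t))\le\mathcal L(h_0)+\int_0^t\mathcal R .
\]
Here $\mathcal R$ is the sum of the right-hand side of \eqref{e:S}, the time derivative of the last term of $\mathcal L$, and
\[
-\tfrac{\nu b}2\Dc+\tfrac{\nu|\ep|^2}{2b}\av{h^3(1+h'^2)} .
\]
We estimate $\mathcal R$ at almost every time.

\emph{Case 1: $\|v\|\le\eta$ and $|\zeta|\ge a_0$.} By the first statement of Lemma \ref{l:int}, the expansions in \eqref{e:S2} and \eqref{e:C2} remain valid. With \eqref{e:dual} they give
\[
\mathcal R\le(-c+C|\ep|)(|\ep|^2+\|v\|^2)+C\nu|\ep|^2\le-\tfrac c2|\ep|^2,
\]
provided $\nu$ and $\de_0$ are small. We fix such a $\nu$.

\emph{Case 2: $\|v\|>\eta$.} By \eqref{e:int}, we have $\av{|J|}\le C(1+\Dc+\|v\|^2)$. The time derivative of each Fourier coefficient involved is $O(1+\av{|J|})$. Therefore
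\[
\mathcal R\le-c\|v\|^2-\tfrac{\nu b}2\Dc+C|\ep|(1+\Dc+\|v\|^2)\le-\tfrac c2\eta^2,
\]
provided $\de_0$ is small.

If no time $t_0$ existed, one of the two cases would hold at almost every time. Then $\mathcal L(h(t))\to-\infty$, which is impossible.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

Take $a_0$ from Proposition \ref{p:abs}, and fix $a_0<a_1<a_2<a_3<1$. For $b\in\Ic$ and each direction $\ep/|\ep|$, the analytic function $|\ep|^{-2}\Gamma(a^2)$ is negative for $a_0\le|a|\le a_1$. Suppose that it has $m$ zeros in $[-a_1,a_1]$, counted with multiplicity. By Rolle's theorem, every function close to it in $C^m$ has at most $m$ zeros. By compactness, $m$ has a maximum $N$ over all these parameters.

We apply Propositions \ref{p:man} and \ref{p:ret} with $k=N+10$, covering $\Ic$ by finitely many neighborhoods. For small $\de_0$ and $\ep\in\Omega$ we obtain:
\begin{equation}\label{e:count}
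\Delta\text{ has at most $N$ zeros with multiplicity, and }\Delta<0\text{ for }a_0\le|a|\le a_1 .
\end{equation}
Each positive zero of $\Delta$ corresponds to a cycle. This cycle also gives a negative zero of the same multiplicity, because the map defined by half a revolution commutes with $\Pi$. If $\Delta$ changes sign from $+$ to $-$ at a positive zero, the cycle is stable on $\mathcal M$. By Proposition \ref{p:man}(ii), it is then stable in $\Hc^2$.

\subsection{Proof of Theorem \ref{t:dir}}

Let $\lambda(\ep,b)$ be the simple eigenvalue of the linearization at $H$ with $\lambda(0,b)=\ii$. It is analytic. It is even in $\ep$, since the shift $\theta\to\theta+\pi$ changes the sign of $\ep$. The planar system has the eigenvalues $\lambda$ and $\bar\lambda$ at $\zeta_H$, so $\Pi'(0)=\exp(2\pi\Re\lambda/\Im\lambda)$. Thus $\Delta(0)$ has the sign of $\Re\lambda$, and
\[
\Re\lambda=\Gamma(0)+O(|\ep|^4).
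\]
By \eqref{e:G0}, $\Re\lambda$ can vanish in $\Omega$ only if $\ep_2/\ep_1$ is close to $1$. We apply the implicit function theorem to $\ep_1^{-2}\Re\lambda$ as a function of $(\ep_1^2,\ep_2/\ep_1,b)$. This yields $E=\ep_1+O(\ep_1^3)$, and it shows that $\Re\lambda$ has the sign of $\ep_2-E$. Together with Proposition \ref{p:man}(ii), this proves (i).

On the curve $\ep_2=E$ we have $\Delta(0)=0$ and $\pa_{\ep_2}\Delta(0)>0$. The first nonzero Taylor coefficient of $\Delta$ at $a=0$ has even order, since the first nonzero focal value of a planar focus has odd order \cite[\S24]{ALGM73}. By Propositions \ref{p:ret} and \ref{p:small}, the coefficient of $a^{2j}$ is $\ep_1^2L_j$, where
\[
L_j=\Gamma_j(b)+O(\ep_1),\qquad j=1,2,
\]
and $L_1$ is of class $C^1$ in $(\ep_1,b)$. The only positive zero of $\Gamma_1$ is $b_*$, and $\Gamma_1'(b_*)<0$. So $L_1$ has the sign of $\mathfrak b(\ep_1)-b$ for a $C^1$-function $\mathfrak b$ with $\mathfrak b(0)=b_*$. Where $L_1=0$, we have $L_2>0$.

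Let $L_j$ be the first nonzero coefficient. Near $(a,\ep_2)=(0,E)$, the zeros of $\Delta$ form a curve $\ep_2=E-\kappa L_ja^{2j}+o(a^{2j})$ with $\kappa>0$. On its part with $a>0$, the derivative $\pa_a\Delta$ has the sign of $L_j$. This proves (ii) and (iii). \qed

\subsection{Proof of Theorem \ref{t:glob}}

Weak solutions are constructed in Appendix \ref{a:A}. Let $h$ be any weak solution, and take $t_0$ from Proposition \ref{p:abs}(ii) with a small $\eta\le\eta_0$. By Proposition \ref{p:man}(ii), $\Theta_th(t_0)$ stays within $C(\eta+|\ep|)\ee^{-ct}$ of a trajectory on $\mathcal M$. For small $\eta$ and $\de_0$, this trajectory is $H$ or passes through a point $\zeta_H+a$ with $0<a<a_1$ during its first revolution.

By \eqref{e:count}, the increasing map $\Pi$ sends $[0,a_1]$ into itself. So the iterates of $a$ converge monotonically to a fixed point. The trajectory therefore stays in $|\zeta|\le a_1+O(|\ep|)$ and converges to $H$ or to one of at most $N$ cycles.

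It follows that $\Theta_th(t_0)$ stays in $|\zeta|<a_2$, solves \eqref{e:PDE}, and is bounded below by $(1-a_2)/2$. The weak solution is continuous, and it is classical as long as it is positive. By the uniqueness of positive solutions, $h(t_0+t)=\Theta_th(t_0)$ for all $t\ge0$. This proves (i) and the convergence in (ii). Applying the convergence to stationary and periodic weak solutions gives the rest of (ii).

If $\ep_2>E$, then $\Delta(0)>0>\Delta(a_1)$. Since $\Delta$ has finitely many zeros, it changes sign from $+$ to $-$ at one of them in $(0,a_1)$. This proves (iii). \qed

\subsection{Proof of Theorem \ref{t:num}}

Let $\Ic=\{b\}$. By the preceding proof, the cycles of \eqref{e:PDE} correspond exactly to the positive zeros of $\Delta$.

If $b\ge8$, Proposition \ref{p:zeros} gives $N\le2$. A cycle accounts for two zeros of $\Delta$. So there is at most one cycle, and if it exists, its zeros are simple and $\Delta(0)\neq0$. Since $\Delta(a_1)<0$, this forces $\Delta(0)>0$, that is, $\ep_2>E$. Now (i) follows from Theorem \ref{t:glob}.

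If $b\le b_-$, then $N\le4$. So the positive zeros have total multiplicity at most two. For $\ep_2>E$ this multiplicity is odd, which proves (ii).

For (iii) and (iv), consider $\Gamma$ with $\ep=(1,1)$. If $b\le b_*$, Proposition \ref{p:small} provides $\sigma_2\in(0,1)$ with $\Gamma(\sigma_2)>0$. For $b=b_*$ this uses $\Gamma_2(b_*)>0$. By continuity, such a point also exists for all $b$ in an interval $(b_*,b_+)$. For these $b$ we have $\Gamma_1(b)<0$, so $\Gamma(\sigma_1)<0$ for some $\sigma_1\in(0,\sigma_2)$. Note that $\sigma_2<a_0^2$ by Proposition \ref{p:abs}(i).

By Proposition \ref{p:ret}, $\Delta$ inherits these signs if $|\ep_2/\ep_1-1|<c$ and $c,\de_0$ are small. In case (iii), the signs of $\Delta$ at $0,\sqrt{\sigma_2},a_1$ are $-,+,-$. In case (iv), its signs at $0,\sqrt{\sigma_1},\sqrt{\sigma_2},a_1$ are $+,-,+,-$. Each change of sign gives a cycle, and each change from $+$ to $-$ gives a stable one. \qed

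\appendix
\section{Existence of weak solutions}\label{a:A}

We follow \cite{BF90}. The point that needs checking is the a priori bound in the presence of the hydrostatic term. For $0<\de<1$, replace the factor $h^3$ in $J$ by $\mu_\de(h)=h^4/(h+\de)\le h^3$. Put
\[
G_\de(h)=\frac1{2h}+\frac\de{6h^2},\qquad\text{so that } G_\de''=1/\mu_\de .
\]
As the initial value take $h_{0,\de}=(h_0*\rho_\de+\de^{1/4})/(1+\de^{1/4})$, where $\rho_\de$ is a standard mollifier. Then $h_{0,\de}\to h_0$ in $\Hc^1$, and Jensen's inequality gives $\limsup\av{G_\de(h_{0,\de})}\le\av{1/(2h_0)}$.

The local positive classical solution $h=h_\de$ satisfies \eqref{e:energy} with $\Dc_\de=\av{\mu_\de(\Bc h)^2}$ in place of $\Dc$. It satisfies \eqref{e:entropy} with $G_\de$ in place of $1/(2h)$. In \eqref{e:int2} we may use $\Dc_\de$ if we replace $\av{h'^2/h}$ by
\[
\av{h^2h'^2/\mu_\de}=\av{h'^2/h}+\de\av{h'^2/h^2}\le3\av{h''^2}^{1/2}\bigl(1+\av{6\de G_\de}^{1/2}\bigr).
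\]
Hence $\av{h^3(1+h'^2)}\le C(1+\Dc_\de+\av{h''^2}+\av{G_\de})$. Also, $\av{h''^2-h'^2}\ge\frac34\av{h''^2}-C$, because $|\zeta|\le2$. For small $\de_0(\Ic)$ it follows that
\[
\tfrac d{dt}\bigl(\Ec+\av{G_\de}\bigr)+c\bigl(\Dc_\de+\av{h''^2}\bigr)\le C\bigl(1+\av{G_\de}\bigr).
\]
On bounded time intervals, Gronwall's inequality bounds $\|h\|_{\Hc^1}$, $\av{G_\de}$, and $\int(\Dc_\de+\av{h''^2})\,dt$ uniformly in $\de$. For fixed $\de$, the bounds on the $C^{1/2}$-norm and on $\av{h^{-2}}$ keep $h$ away from zero. So $h_\de$ is global.

The fluxes are bounded in $L^2$. Hence the functions $h_\de$ are uniformly H\"older continuous, with the exponents $\frac12$ in $\theta$ and $\frac18$ in $t$, see \cite[Section 2]{BF90}. A subsequence converges locally uniformly and weakly in $L^2(0,T;\Hc^2)$, and therefore strongly in $L^2(0,T;\Hc^1)$. By interior Schauder estimates, the convergence is smooth where $t>0$ and the limit $h$ is positive. On $\{h\le\eta\}$, the $L^2$-norms of the fluxes are $O(\eta^{3/2})$ as $\de\to0$. Thus $h$ satisfies conditions (i) and (ii) of Definition \ref{d:weak}. The integrals on the right-hand sides of \eqref{e:energy} and \eqref{e:entropy} converge, and condition (iii) follows from lower semicontinuity and Fatou's lemma.

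\begin{thebibliography}{99}

\bibitem{ALGM73} A.~A. Andronov, E.~A. Leontovich, I.~I. Gordon, A.~G. Maier, \emph{Theory of Bifurcations of Dynamic Systems on a Plane}, Wiley, 1973.

\bibitem{BKO05} E.~S. Benilov, N. Kopteva, S.~B.~G. O'Brien, Does surface tension stabilize liquid films inside a rotating horizontal cylinder?, \emph{Quart. J. Mech. Appl. Math.} 58 (2005), 185--200.

\bibitem{BBD95} E. Beretta, M. Bertsch, R. Dal Passo, Nonnegative solutions of a fourth-order nonlinear degenerate parabolic equation, \emph{Arch. Rational Mech. Anal.} 129 (1995), 175--200.

\bibitem{BF90} F. Bernis, A. Friedman, Higher order nonlinear degenerate parabolic equations, \emph{J. Differential Equations} 83 (1990), 179--206.

\bibitem{CPT10} M. Chugunova, M.~C. Pugh, R.~M. Taranets, Nonnegative solutions for a long-wave unstable thin film equation with convection, \emph{SIAM J. Math. Anal.} 42 (2010), 1826--1853.

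\bibitem{GK14} C.~M. Groh, M.~A. Kelmanson, Inertially induced cyclic solutions in thin-film free-surface flows, \emph{J. Fluid Mech.} 755 (2014), 628--653.

\bibitem{HK03} E.~J. Hinch, M.~A. Kelmanson, On the decay and drift of free-surface perturbations in viscous thin-film flow exterior to a rotating cylinder, \emph{Proc. R. Soc. Lond. A} 459 (2003), 1193--1213.

\bibitem{HPS77} M.~W. Hirsch, C.~C. Pugh, M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{JLLV26} J. Joussen, J. Laudien, C. Lienstromberg, J.~J.~L. Vel\'azquez, Analysis of a three-dimensional fluid flow in rotating cylinders, arXiv:2605.10305 (2026).

\bibitem{JLV26} J. Joussen, C. Lienstromberg, J.~J.~L. Vel\'azquez, Two-time scale dynamics of solutions to a rimming-flow equation, \emph{Pure Appl. Anal.} 8 (2026), 681--719.

\bibitem{KLV24} I.~M. Karabash, C. Lienstromberg, J.~J.~L. Vel\'azquez, Multi-parameter Hopf bifurcations of rimming flows, arXiv:2406.11690 (2024).

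\bibitem{LRTT16} T.-S. Lin, S. Rogers, D. Tseluiko, U. Thiele, Bifurcation analysis of the behavior of partially wetting liquids on a rotating cylinder, \emph{Phys. Fluids} 28 (2016), 082102.

\bibitem{PS16} J. Pr\"uss, G. Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.

\bibitem{TGD18} I. Tobasco, D. Goluskin, C.~R. Doering, Optimal bounds and extremal trajectories for time averages in nonlinear dynamical systems, \emph{Phys. Lett. A} 382 (2018), 382--386.

\end{thebibliography}

\end{document}
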